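\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\phi=\varphi
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bD}{{\bm D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
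\newcommand{\mrp}{\mathrm{MP}}

\title[Free Decompositions of the Transpose]
{The Free Decompositions of \\ the Transpose of an $R$-cyclic Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the ways of splitting the transpose of a $d\times d$
$R$-cyclic matrix into free parts by fixed $*$-preserving linear maps.
Over the diagonal scalar matrices there is a unique finest splitting,
with $d(d+1)/2$ parts. Over the scalars, for matrices free from
$M_d(\bC)$, the largest number of parts is $d^2$ when $d$ is even. When
$d$ is odd it is at most $d(2d+1)/3$, with equality if $3\mid d$ and
asymptotic equality in general. On the way we prove the conjecture that
the complex symmetric matrices of every size have an orthogonal basis of
unitaries.
\end{abstract}

\maketitle

\section{Introduction}

Transposing a matrix whose entries do not commute changes its
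distribution, usually in a way that is hard to describe. The $R$-cyclic
matrices of Nica, Shlyakhtenko, and Speicher \cite{nss} are an exception:
Arizmendi and Mingo \cite{am} found that the transpose of such a matrix
falls into free parts along its cyclic diagonals. We shall show that
there are much finer free decompositions, and we shall classify them.

Throughout, $d\ge2$, $(\cA,\tau)$ is a non-commutative probability space,
$M_d=M_d(\bC)$, and $M_d(\cA)=M_d\otimes\cA$ carries the functional
$\phi=\tr\otimes\tau$. The diagonal matrices in $M_d$ form the algebra
$\cD$.

\begin{definition}
A matrix $X=(x_{ij})\in M_d(\cA)$ is \textit{$R$-cyclic} if a free
cumulant $\kappa_n(x_{i_1j_1},\dots,x_{i_nj_n})$ can be non-zero only
when $j_1=i_2$, \dots, $j_{n-1}=i_n$, $j_n=i_1$.
\end{definition}

\begin{example}
By \cite[Thm.~8.2]{nss}, $X$ is $R$-cyclic exactly when it is free from
$M_d$ over $\cD$. This holds in particular when $X$ is free from $M_d$
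over $\bC$, which is the situation in the limit of a unitarily invariant
random matrix cut into $d\times d$ blocks.
\end{example}

\begin{definition}\label{def:decomposition}
A \textit{decomposition of the transpose} is a family of non-zero linear
maps $\Phi_1,\dots,\Phi_m\colon M_d\to M_d$ with
\[
\Phi_s(A^*)=\Phi_s(A)^*,\qquad \Phi_1(A)+\dots+\Phi_m(A)=A^t .
\]
For $X\in M_d(\cA)$ put
$\Phi_s(X)=\sum_{i,j}\Phi_s(e_{ij})\otimes x_{ij}$; these are the
\textit{parts} of $X^t$. The decomposition is \textit{$\cD$-free} if the
parts are free over $\cD$ for every $R$-cyclic $X$. It is \textit{free}
if the parts are free over $\bC$ for every $X$ which is free from $M_d$.
We write $\nu(d)$ for the largest number of parts in a free
decomposition.
\end{definition}

\begin{remark}\label{rem:earlier}
Let $Y_0,\dots,Y_{d-1}$ be the cyclic diagonals of $X^t$. The theorems of
\cite[\S\S3.2, 3.3]{am} say that the sets $\{Y_k,Y_{-k}\}$ are free, over
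$\cD$ or over $\bC$ according to the hypothesis on $X$, and that they are
$R$-diagonal pairs when $k\not\equiv-k$. This gives a decomposition with
$\lfloor d/2\rfloor+1$ parts which is both $\cD$-free and free. The
Wishart case with $d=2$ is due to Mingo and Popa \cite{mp}. For a Haar
unitary, Mingo, Popa, and Szpojankowski \cite{mps} showed that all $d$
diagonals are $*$-free. Recently Arizmendi and Zazueta-Obeso \cite{az}
replaced the cyclic group by an arbitrary group of order $d$, and
obtained free decompositions with between $\lfloor d/2\rfloor+1$ and $d$
parts. All of these decompositions partition the entries of $X^t$.

The distribution of $X^t$ suggests that more is possible. If $X$ is
self-adjoint with law $\mu$ and is free from $M_d$, then by Arizmendi,
Nechita, and Vargas \cite{anv} the law of $dX^t$ is
\begin{equation}\label{eq:law}
\mu^{\boxplus d(d+1)/2}\boxplus\check\mu^{\boxplus d(d-1)/2},
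\end{equation}
where $\check\mu$ is the law of $-X$. The Wishart case was found by
Banica and Nechita \cite{bn}. This free convolution has $d^2$ terms.
\end{remark}

\begin{example}
For $d=2$ the diagonal decomposition has two parts. With the Pauli
matrices we can instead write
\[
2X^t=X+\sigma_xX\sigma_x+\sigma_zX\sigma_z-\sigma_yX\sigma_y ,
\]
and if $X$ is free from $M_2$ then these four terms are free. They are
the four terms of (\ref{eq:law}). For $d=3$ one would hope for nine
parts, but we shall see that $\nu(3)=7$.
\end{example}

\begin{remark}\label{rem:results}
Our results are as follows.

$(a)$ Over $\cD$ no group is needed. The $d(d+1)/2$ pairs of opposite
entries of $X^t$ are already free, and every $\cD$-free decomposition is
obtained by grouping them (Theorem \ref{thm:over_D}).

$(b)$ Over $\bC$, the free decompositions correspond to the orthogonal
splittings of the symmetric and of the antisymmetric matrices into what
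we call balanced subspaces (Theorem \ref{thm:scalar}). Those which
partition the entries correspond to splittings of the complete graph into
regular graphs, and so have at most $d$ parts (Corollary
\ref{cor:entrywise}).

$(c)$ For even $d$ we have $\nu(d)=d^2$. For odd $d$ we have
\[
\frac{d(d+1)}2<\nu(d)\le\frac{d(2d+1)}3 .
\]
The upper bound is attained when $3\mid d$, and it is asymptotically
sharp as $d\to\infty$ through all odd integers (Theorem
\ref{thm:number}). In particular a decomposition can realize
(\ref{eq:law}) term by term if and only if $d$ is even.

We do not determine the exact value of $\nu(d)$ when $d\ge11$ is prime to
$6$. Also, our upper bounds concern decompositions which do not depend on
$X$, like those of \cite{am,az}.
\end{remark}

\begin{remark}\label{rem:tools}
The lower bounds need an orthogonal basis of the symmetric matrices which
consists of unitaries. Girard, Leung, Levick, Li, Paulsen, Poon, and
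Watrous \cite{g} constructed one for even $d$ and for $d=3$, and
conjectured that one exists for all odd $d$. Levick and Rahaman \cite{lr}
confirmed this for primes $d\equiv7\pmod8$. We prove the conjecture in
Theorem \ref{thm:basis}.

Several of our tools are borrowed. The use of Choi matrices follows
\cite{anv}, and being balanced is the unitarity condition of
\cite[Def.~4.7]{anv} for a single subspace. It is used there to compute
the law of one matrix $\Phi(X)$; here it turns out to be forced by
freeness. That conjugation by trace-orthogonal unitaries produces
freeness is also familiar, see for example \cite[\S3.3]{am}. Lemma
\ref{lemma:pencil} combines Kronecker's analysis of singular pencils with
a dimension count from operator scaling \cite{gu}. The way we assign
exponents to edges in Section \ref{sec:bases} was suggested by the
harmonious labellings of Graham and Sloane \cite{gs}.
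\end{remark}

\section{Preliminaries and Notation}

\subsection{Matrix valued free cumulants}
Let $\EE=\mathrm{id}\otimes\tau\colon M_d(\cA)\to M_d$, and let
$\kappa^M_n$ be its operator valued free cumulants. For $\cB=\bC$ or
$\cB=\cD$ let $\EE_\cB$ be $\EE$ followed by the trace preserving
conditional expectation of $M_d$ onto $\cB$, and let $\kappa_n^\cB$ be
its cumulants. Thus $\EE_\bC=\phi$, and we drop the superscript $\bC$.

Subsets of $M_d(\cA)$ are free over $\cB$ exactly when
$\kappa_n^\cB(Z_1b_1,\dots,Z_nb_n)$ vanishes whenever $b_j\in\cB$ and the
$Z_j$ are taken from these subsets, not all from the same one \cite{sp}.
The same holds over $M_d$. As in \cite{am}, $\{Z_+,Z_-\}$ is an
\textit{$R$-diagonal pair} over $\cB$ if
$\kappa_n^\cB(Z_{\epsilon_1}b_1,\dots,Z_{\epsilon_n}b_n)$ vanishes except
when $n$ is even and the signs alternate.

We use three known facts, which can be found in \cite[\S6]{nss},
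\cite[Thm.~3.1]{nss2}, and \cite[Thm.~14.18]{ns} respectively.

\begin{proposition}\label{prop:known}
$(i)$ For $A_j\in M_d$ and $a_j\in\cA$,
\[
\kappa_n^M(A_1\otimes a_1,\dots,A_n\otimes a_n)
=\kappa_n(a_1,\dots,a_n)\,A_1\cdots A_n .
\]

$(ii)$ Suppose that $\kappa^M_n(Z_1b_1,\dots,Z_nb_n)\in\cB$ for all $n$,
all $b_j\in\cB$, and all $Z_j$ in a given subset of $M_d(\cA)$. Then
these cumulants are equal to $\kappa^\cB_n(Z_1b_1,\dots,Z_nb_n)$.

$(iii)$ If $\{X_1,\dots,X_n\}$ is free from $M_d$ and
$X_k=(x^{(k)}_{ij})$, then
\[
\kappa_n(x^{(1)}_{i_1j_1},\dots,x^{(n)}_{i_nj_n})
=d^{1-n}\kappa_n(X_1,\dots,X_n)\,
\delta_{j_1i_2}\delta_{j_2i_3}\cdots\delta_{j_ni_1}.
\]
\end{proposition}

The Marchenko-Pastur law $\mrp_c$, $c>0$, has all of its free cumulants
equal to $c$. We write $w_c$ for an element of some $M_d(\cA)$ which has
this law and is free from $M_d$. One is obtained by taking a free product
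with $M_d$.

\subsection{Choi matrices and balanced subspaces}
We give $M_d$ the inner product $\Tr(AB^*)$, where $\Tr$ is the
unnormalized trace, and identify it with $\bC^d\otimes\bC^d$ by
$e_{ij}\leftrightarrow e_i\otimes e_j$. The \textit{Choi matrix} of a
linear map $\Phi\colon M_d\to M_d$ is
\[
C_\Phi=\sum_{i,j}\Phi(e_{ij})\otimes e_{ij},
\]
which we regard as an operator on the Hilbert space $M_d$. It determines
$\Phi$, and it is self-adjoint exactly when $\Phi$ preserves adjoints.
The Choi matrix of the transpose is the operator $F\colon B\mapsto B^t$.
Its eigenspaces are $\cS$, the symmetric matrices, and $\Lambda$, the
antisymmetric matrices. For $D\in M_d$ the operator $\hat D=D\otimes I$
is $B\mapsto DB$. We put $\Tr_2=\mathrm{id}\otimes\Tr$, so that
$\Tr_2F=I$ and $\Tr_2F^2=dI$.

For a subspace $L\subseteq M_d$ with orthonormal basis $B_1,\dots,B_r$
let
\[
\Psi_L(A)=\sum_{a=1}^rB_aAB_a^* .
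\]
The Choi matrix of $\Psi_L$ is the orthogonal projection $\Pi_L$ onto
$L$, so $\Psi_L$ does not depend on the basis. Moreover
$\Tr_2\Pi_L=\sum_aB_aB_a^*$.

\begin{definition}
The subspace $L$ is \textit{balanced} if $\sum_aB_aB_a^*$ is a multiple
of $I$. The multiple is then $r/d$.
\end{definition}

A line is balanced exactly when it is spanned by a unitary. The spaces
$\cS$ and $\Lambda$ are balanced, since their projections are
$(F^2\pm F)/2$. Orthogonal sums of balanced spaces are balanced, and so
is the orthogonal complement of one balanced space in another.

\begin{lemma}\label{lemma:choi}
Let $\{X_1,\dots,X_n\}$ be free from $M_d$, and let $\Phi_1,\dots,\Phi_n$
be any linear maps on $M_d$, with Choi matrices $C_1,\dots,C_n$. Then
\[
\kappa_n^M\big(\Phi_1(X_1),\dots,\Phi_n(X_n)\big)
=d^{1-n}\kappa_n(X_1,\dots,X_n)\Tr_2(C_1\cdots C_n).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known} $(i)$ and $(iii)$ the left side is
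$d^{1-n}\kappa_n(X_1,\dots,X_n)$ times
$\sum\Phi_1(e_{i_1i_2})\Phi_2(e_{i_2i_3})\cdots\Phi_n(e_{i_ni_1})$, and
this sum is $\Tr_2(C_1\cdots C_n)$.
\end{proof}

\subsection{Decompositions of complete graphs}
For even $d$ the complete graph $K_d$ is an edge-disjoint union of $d-1$
perfect matchings. Besides this classical fact we need the following
theorems of Bryant, Horsley, and Pettersson \cite{bhp}, of Ray-Chaudhuri
and Wilson \cite{rw}, and of Ferber, Lee, and Mousset \cite{flm}. The
last is stated only in the case we use.

\begin{proposition}\label{prop:graphs}
$(i)$ Let $3\le l_1,\dots,l_t\le q$. If $q$ is odd and
$\sum l_j=\binom q2$, then $K_q$ is an edge-disjoint union of cycles of
lengths $l_1,\dots,l_t$. If $q$ is even and $\sum l_j=\binom q2-q/2$,
then $K_q$ is an edge-disjoint union of such cycles and a perfect
matching.

$(ii)$ If $d\equiv3\pmod6$, then $K_d$ is an edge-disjoint union of
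$(d-1)/2$ graphs, each consisting of $d/3$ vertex-disjoint triangles.

$(iii)$ Fix $k$ and $\delta>0$, and let $d$ be sufficiently large. Any
graphs on $d$ vertices whose components have at most $k$ vertices, and
which have at most $(1-\delta)\binom d2$ edges in total, have pairwise
edge-disjoint copies in $K_d$.
\end{proposition}

\section{Free decompositions of the transpose}

\subsection{Orthogonality of the Choi matrices}
Both classifications start from the same consequence of freeness.

\begin{lemma}\label{lemma:orthogonal}
Let $\Phi_1,\dots,\Phi_m$ be a decomposition of the transpose, with Choi
matrices $C_1,\dots,C_m$, and let $\cB$ be $\bC$ or $\cD$. Suppose that
$\Phi_1(w_c),\dots,\Phi_m(w_c)$ are free over $\cB$ for four different
values of $c>0$. Then there are orthogonal decompositions
$\cS=\bigoplus_sL_s^+$ and $\Lambda=\bigoplus_sL_s^-$ such that
\[
C_s=\Pi_{L_s^+}-\Pi_{L_s^-},
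\]
and the spaces $L_s=L_s^+\oplus L_s^-$ satisfy $\cB L_s\subseteq L_s$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_n$ be the images of $w_c$ under fixed linear maps. By
Lemma \ref{lemma:choi}, a partition with $k$ blocks contributes $c^k$
times a fixed matrix to the moment-cumulant formula for
$\EE(Z_1\cdots Z_n)$. So this moment is a polynomial in $c$ of degree at
most $n$ without constant term, and its linear term is
$\kappa_n^M(Z_1,\dots,Z_n)$.

Put $Y_s=\Phi_s(w_c)$. For $s\ne t$ and $D\in\cB$, freeness gives
\[
\phi(Y_s^2DY_t^2D^*)
=\tr\big(\EE_\cB(Y_s^2)\,D\,\EE_\cB(Y_t^2)\,D^*\big).
\]
Both sides are polynomials in $c$ of degree at most four. They agree at
$0$ and at four other points, so they are equal. The right side has no
linear term. The map $A\mapsto\Phi_s(A)D$ has Choi matrix $C_s\hat D$, so
the coefficient of $c$ on the left is
\[
d^{-4}\Tr(C_s^2\hat DC_t^2\hat D^*)=d^{-4}\|C_s\hat DC_t\|_2^2 .
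\]
Hence $C_s\hat DC_t=0$.

Let $L_s$ be the range of $C_s$. Taking $D=I$ shows that these ranges are
mutually orthogonal. They span $M_d$ because $\sum_sC_s=F$ is invertible.
Thus $C_s$ agrees with $F$ on $L_s$ and vanishes on $L_s^\perp$. In
particular $L_s$ is invariant under $F$, and we may take
$L_s^+=L_s\cap\cS$ and $L_s^-=L_s\cap\Lambda$. Finally $C_s\hat DC_t=0$
says that $DL_t\perp L_s$. As this holds for all $s\neq t$, we get
$DL_t\subseteq L_t$.
\end{proof}

\subsection{Freeness over $\cD$}

\begin{notation}
Let $Y_{ij}=e_{ij}\otimes x_{ji}$, so that $X^t=\sum_{i,j}Y_{ij}$. For
$\Gamma\subseteq[d]^2$ let $\Gamma^t=\{(j,i)\mid(i,j)\in\Gamma\}$ and
$Y_\Gamma=\sum_{(i,j)\in\Gamma}Y_{ij}$. The map $X\mapsto Y_\Gamma$ has
Choi matrix $C_\Gamma=\sum_{(i,j)\in\Gamma}e_{ij}\otimes e_{ji}$. A
partition of $[d]^2$ into sets with $\Gamma=\Gamma^t$ gives a
decomposition of the transpose, which we call \textit{entrywise}.
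\end{notation}

\begin{lemma}\label{lemma:entries}
Let $X$ be $R$-cyclic. Then $\kappa_n^M(Y_{i_1j_1},\dots,Y_{i_nj_n})=0$
unless
\begin{enumerate}
\item $(i_{k+1},j_{k+1})=(j_k,i_k)$ for all $k<n$, and
\item $n$ is even or $i_1=j_1$.
\end{enumerate}
When these hold, the cumulant is
$\kappa_n(x_{j_1i_1},\dots,x_{j_ni_n})\,e_{i_1i_1}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known} $(i)$ the cumulant is
\[
\kappa_n(x_{j_1i_1},\dots,x_{j_ni_n})\,e_{i_1j_1}\cdots e_{i_nj_n}.
\]
Suppose it is not zero. The matrix units force $i_{k+1}=j_k$ for $k<n$.
The $R$-cyclicity forces $j_{k+1}=i_k$ for $k<n$, and also $i_n=j_1$.
This gives (1). For odd $n$ it gives $i_1=i_n=j_1$, which is (2). In both
cases $j_n=i_1$.
\end{proof}

\begin{theorem}\label{thm:over_D}
$(i)$ Let $X$ be $R$-cyclic. Then the $d(d+1)/2$ sets
$\{Y_{ij},Y_{ji}\}$, $i\le j$, are free over $\cD$. Whenever
$\Gamma\cap\Gamma^t=\emptyset$, the pair $\{Y_\Gamma,Y_{\Gamma^t}\}$ is
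$R$-diagonal over $\cD$.

$(ii)$ A decomposition of the transpose is $\cD$-free if and only if it
is entrywise.
\end{theorem}

\begin{proof}
$(i)$ For $D\in\cD$ the matrix $Y_{ij}D$ is a scalar multiple of
$Y_{ij}$. So by Lemma \ref{lemma:entries} and Proposition
\ref{prop:known} $(ii)$, the $\cD$-valued cumulants of the $Y_{ij}$ are
their $M_d$-valued cumulants. Condition (1) says that the mixed ones
vanish. Expanding $Y_\Gamma$ and $Y_{\Gamma^t}$ and using (1) and (2)
gives the $R$-diagonality.

$(ii)$ Entrywise decompositions are $\cD$-free by $(i)$. Conversely,
$w_c$ is $R$-cyclic, so Lemma \ref{lemma:orthogonal} with $\cB=\cD$
applies to any $\cD$-free decomposition. The space $L_s$ is invariant
under transposition and under left multiplication by $\cD$, hence also
under right multiplication by $\cD$. It is therefore spanned by the
matrix units $e_{ij}$ with $(i,j)$ in some set $\Gamma_s=\Gamma_s^t$, and
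these sets partition $[d]^2$. Then $C_s=\Pi_{L_s}F=C_{\Gamma_s}$.
\end{proof}

Grouping the entries along the cyclic diagonals gives the main theorem of
\cite{am}.

\subsection{Freeness over the scalars}

\begin{theorem}\label{thm:scalar}
For a decomposition $\Phi_1,\dots,\Phi_m$ of the transpose the following
are equivalent.
\begin{enumerate}
\item[$(i)$] It is free.
\item[$(ii)$] $\Phi_1(w_c),\dots,\Phi_m(w_c)$ are free for four different
values of $c>0$.
\item[$(iii)$] There are orthogonal decompositions
$\cS=\bigoplus_sL_s^+$ and $\Lambda=\bigoplus_sL_s^-$ into balanced
subspaces, some possibly zero, such that
$\Phi_s=\Psi_{L_s^+}-\Psi_{L_s^-}$ for all $s$.
\end{enumerate}
When these hold and $\cX\subseteq M_d(\cA)$ is any set free from $M_d$,
the sets $\Phi_1(\cX),\dots,\Phi_m(\cX)$ are free, and for $X_j\in\cX$
\begin{multline}\label{eq:parts}
\kappa_n\big(\Phi_s(X_1),\dots,\Phi_s(X_n)\big)\\
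=d^{-n}\big(\dim L_s^++(-1)^n\dim L_s^-\big)\kappa_n(X_1,\dots,X_n).
\end{multline}
\end{theorem}

\begin{proof}
Assume $(iii)$. Then $C_sC_t=0$ for $s\ne t$, and
\[
\Tr_2(C_s^n)=d^{-1}\big(\dim L_s^++(-1)^n\dim L_s^-\big)I .
\]
By Lemma \ref{lemma:choi} the mixed $M_d$-valued cumulants of the
elements $\Phi_s(X)$, $X\in\cX$, vanish, and the others are scalars. By
Proposition \ref{prop:known} $(ii)$ they are the scalar cumulants. This
proves the last assertion of the theorem, and hence $(i)$. Clearly $(i)$
implies $(ii)$.

Assume $(ii)$. Lemma \ref{lemma:orthogonal} provides the spaces
$L_s^\pm$, and we must show that they are balanced. Their projections are
$(C_s^2\pm C_s)/2$, so it is enough to show that the self-adjoint
matrices
\[
a_s=\Tr_2C_s\quad\text{and}\quad b_s=d^{-1}\Tr_2C_s^2
\]
are scalars. Note that $\sum_sa_s=\Tr_2F=I$ and
$\sum_sb_s=d^{-1}\Tr_2F^2=I$. Fix one of the four values of $c$ and put
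$Y_s=\Phi_s(w_c)$. By Lemma \ref{lemma:choi},
\[
\EE(Y_s)=ca_s,\qquad \EE(Y_s^2)=cb_s+c^2a_s^2 .
\]

Let $s\ne t$ and expand $\EE(Y_s^kY_t^k)$ in $M_d$-valued cumulants. For
$k=1$ the only mixed cumulant is a multiple of $\Tr_2(C_sC_t)=0$. Thus
$\EE(Y_sY_t)=c^2a_sa_t$, and freeness gives
$\tr(a_sa_t)=\tr(a_s)\tr(a_t)$. So the traceless parts of the $a_s$ are
mutually orthogonal. Their sum is zero, so each is zero.

Now take $k=2$, and consider a non-crossing partition of
$(Y_s,Y_s,Y_t,Y_t)$ with a mixed block. Only singletons can be nested
inside an innermost mixed block. They contribute the scalars $ca_s$ or
$ca_t$, so by Lemma \ref{lemma:choi} that block contributes zero. Hence
$\EE(Y_s^2Y_t^2)=\EE(Y_s^2)\EE(Y_t^2)$, and by freeness the traceless
parts of the $\EE(Y_s^2)$ are mutually orthogonal. These are the
traceless parts of the $cb_s$, whose sum is zero. So the $b_s$ are
scalars too.
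\end{proof}

Call $\Gamma\subseteq[d]^2$ \textit{regular} if it has the same number of
positions in every row.

\begin{corollary}\label{cor:entrywise}
$(i)$ An entrywise decomposition is free if and only if all of its sets
are regular and one of them contains the whole diagonal. The largest
number of parts in such a decomposition is $d$ for even $d$, and
$(d+1)/2$ for odd $d$.

$(ii)$ Partition $[d]^2$ into regular sets which are permuted by
$\Gamma\mapsto\Gamma^t$, one of them being the diagonal. If $X$ is free
from $M_d$, then the sets $\{Y_\Gamma,Y_{\Gamma^t}\}$, one for each orbit
$\{\Gamma,\Gamma^t\}$, are free over $\bC$. They are $R$-diagonal pairs
when $\Gamma\ne\Gamma^t$.
\end{corollary}

\begin{proof}
$(i)$ For $\Gamma=\Gamma^t$ we have
$\Tr_2C_\Gamma=\sum_{(i,i)\in\Gamma}e_{ii}$ and
$\Tr_2C_\Gamma^2=\sum_{(i,j)\in\Gamma}e_{ii}$, so the criterion follows
from Theorem \ref{thm:scalar}. Each set meets the first row, so there are
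at most $d$ of them. For even $d$ this is attained by the diagonal and
$d-1$ perfect matchings. For odd $d$ a regular graph on $d$ vertices has
even degree, so there are at most $(d+1)/2$ sets. This is attained by the
cyclic diagonals, taken in pairs.

$(ii)$ By Lemma \ref{lemma:entries},
$\kappa_n^M(Y_{\Gamma_1},\dots,Y_{\Gamma_n})$ vanishes unless
$\Gamma_{k+1}=\Gamma_k^t$ for all $k<n$, and either $n$ is even or
$\Gamma_1$ is the diagonal. In that case it equals
$d^{1-n}\kappa_n(X,\dots,X)\sum_{(i,j)\in\Gamma_1}e_{ii}$, which is a
scalar. Now apply Proposition \ref{prop:known} $(ii)$.
\end{proof}

For a group $G$ of order $d$, the sets $\Gamma_g=\{(h,gh)\mid h\in G\}$
in $(ii)$ give the freeness theorem of \cite{az}.

\section{Bases of symmetric unitaries}\label{sec:bases}

By a \textit{unitary basis} of a subspace of $M_d$ we mean an orthogonal
basis consisting of unitary matrices. Such a basis splits the subspace
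into balanced lines. In this section we construct one for $\cS$.

\begin{notation}
We regard the $d$ indices as the vertices of a complete graph with a loop
at every vertex, and we count loops as edges. For $x,y\in\bC^d$ let
$x\vee y=xy^t+yx^t$. To the loop at $i$ we attach the matrix $e_ie_i^t$,
and to the edge $ij$, $i\neq j$, the matrix $2^{-1/2}e_i\vee e_j$. These
form an orthonormal basis of $\cS$, and \textit{coordinates} will refer
to this basis. For a set $G$ of edges, $\cS(G)$ is the span of the
corresponding basis elements. We write $J$ for a square matrix of ones,
$\one$ for a column of ones, $\omega=\exp(2\pi i/d)$, and
$\bD=\diag(1,\omega,\dots,\omega^{d-1})$.
\end{notation}

\subsection{Even sizes and small sizes}
The first lemma is from \cite{g}. We include its short proof.

\begin{lemma}\label{lemma:even}
For even $d$, both $\cS$ and $\Lambda$ have unitary bases.
\end{lemma}

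\begin{proof}
Split $K_d$ into perfect matchings. For a matching with edges $i_rj_r$,
$1\le r\le d/2$, take the matrices
$\sum_r\zeta^r(e_{i_rj_r}\pm e_{j_ri_r})$ with $\zeta^{d/2}=1$. For the
loops take the powers of $\bD$.
\end{proof}

\begin{lemma}\label{lemma:small}
For $d=3,5,7,9,11$ the space $\cS$ has a unitary basis.
\end{lemma}

\begin{proof}
Write $d=2n+1$. Suppose we have
\begin{itemize}
\item a symmetric $d\times d$ unitary $M$ whose off-diagonal entries all
have modulus $(2d)^{-1/2}$, and
\item an $n\times n$ matrix $H=(h_{jl})$ with entries of modulus one, any
two different rows of which have inner product $-1/2$.
\end{itemize}
Number the vertices $0,\dots,d-1$ and let $G_k$ be the set of edges $ij$
with $i+j\equiv k\pmod d$. It consists of one loop and a perfect matching
of the other vertices. So an element of $\cS(G_k)$ is unitary exactly
when its coordinates have moduli $(1,\sqrt2,\dots,\sqrt2)$.

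The $n$ vectors $d^{-1/2}(1,\sqrt2h_{j1},\dots,\sqrt2h_{jn})$ are
orthonormal. Add a row $r$ so as to get a unitary matrix of size $n+1$.
Its columns are unit vectors, so the coordinates of $r$ have squared
moduli $(1-n/d,1/d,\dots,1/d)$. The component $M^{(k)}$ of $M$ in
$\cS(G_k)$ has coordinates of the same moduli. After multiplying the
columns by phases we may therefore assume that $r=M^{(k)}$. We obtain $n$
mutually orthogonal unitaries in $\cS(G_k)$, all orthogonal to the unit
vector $M^{(k)}$. These $dn$ unitaries, together with the $d$ unitaries
$\bD^lM\bD^l=\sum_k\omega^{kl}M^{(k)}$, form an orthogonal basis of
$\cS$.

It remains to exhibit $H$ and $M$. Below, $x$, $y$, and $\lambda$ have
modulus one.

For $n\le3$ take $H=J+(x-1)I$ with $2\re x+n-2=-1/2$. For $n=4$ take the
circulant matrix with first row $(1,x,xy,y)$. The inner products of its
rows are $2\re x+2\re y$ and $4\re x\re y$, so we choose $\re x=1/4$ and
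$\re y=-1/2$. For $n=5$ take the circulant matrix with first row
$(1,x,\bar x,\bar x,x)$. All the inner products are
$4(\re x)^2+2\re x-1$, so we choose $\re x=(\sqrt3-1)/4$.

For $d\le7$ take $M=I+(\lambda-1)J/d$ with $|\lambda-1|^2=d/2$. For $d=9$
let $A$ be the adjacency matrix of the $3\times3$ rook's graph, and for
$d=11$ that of the Petersen graph, which has ten vertices. Both graphs
are regular, and in both cases the eigenvalues of $A$ on $\one^\perp$ are
$1$ and $-2$. Put
\[
N=\sqrt{d+1}\,I+xA+\bar x(J-I-A),\qquad \gamma=\re x .
\]
This matrix is symmetric and normal. Its eigenvalues on $\one^\perp$ are
$\sqrt{d+1}+x-2\bar x$ and the conjugate of this number. Their squared
modulus is $d+10-2\sqrt{d+1}\,\gamma-8\gamma^2$. This equals $2d$ if we
choose $\gamma=(\sqrt{18}-\sqrt{10})/8$ for $d=9$ and
$\gamma=(1-\sqrt3)/4$ for $d=11$. Then $NN^*=2dI+tJ$ for some $t$, which
can be read off from the diagonal.

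For $d=9$ we get $t=0$, and we take $M=N/\sqrt{18}$. For $d=11$ we get
$t=-1$, so $N\one=\beta\one$ with $|\beta|^2=12$, and we take
\[
M=\frac1{\sqrt{22}}
\begin{pmatrix}-\bar\beta&\one^t\\ \one&N\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Tiles}
For larger $d$ we evaluate matrix polynomials at the $d^{th}$ roots of
unity. The polynomials are assembled from a few pieces of bounded size.

\begin{definition}
A \textit{tile} on a set $G$ of edges, with \textit{exponent set}
$\Omega\subset\bZ$ and \textit{vertex sets} $V_+,V_-$, is a pair of
Laurent polynomials
\[
U_\epsilon(z)=\sum_{k\in\Omega}A_{\epsilon,k}z^k,\qquad\epsilon=\pm1,
\]
with two properties. The $2|\Omega|$ coefficients $A_{\epsilon,k}$ form
an orthonormal basis of $\cS(G)$. For $|z|=1$ the matrix $U_\epsilon(z)$
is a unitary on $\bC^{V_\epsilon}$, extended by zero.
\end{definition}

\begin{lemma}\label{lemma:gluing}
Suppose we have tiles on disjoint sets of edges with union $G$. Suppose
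that for each $\epsilon$ their vertex sets $V_\epsilon$ partition the $d$
vertices, and that their exponent sets partition a complete system of
residues modulo $d$. Then $\cS(G)$ has a unitary basis.
\end{lemma}

\begin{proof}
Let $U_\epsilon(z)$ be the sum of the polynomials with index $\epsilon$.
It is a unitary in $\cS(G)$ for $|z|=1$. If $\zeta$ and $\xi$ are
$d^{th}$ roots of unity, then
\[
\Tr\big(U_\epsilon(\zeta)U_{\epsilon'}(\xi)^*\big)
=\delta_{\epsilon\epsilon'}\sum_{k\bmod d}(\zeta\bar\xi)^k
=d\,\delta_{\epsilon\epsilon'}\delta_{\zeta\xi}.
\]
This gives $2d=\dim\cS(G)$ mutually orthogonal unitaries.
\end{proof}

A \textit{pair} is a set $P=\{P^+,P^-\}$ of two vertices; different pairs
are always taken to be disjoint. For $|w|=1$ let
\[
u_P(w)=2^{-1/2}(e_{P^+}+we_{P^-}).
\]
Then $u_P(w),u_P(-w)$ is an orthonormal basis of $\bC^P$. Unitarity will
come from the following observation.
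\begin{itemize}
\item[$(*)$] Take an orthonormal basis of $\bC^V$ and a sum of terms
$\lambda\,x\vee y$ (with $x\ne y$) and $\lambda\,xx^t$, where
$|\lambda|=1$ and every basis vector appears in exactly one term. Then
the sum is a symmetric unitary on $\bC^V$.
\end{itemize}
Indeed the sum is $BMB^t$, where the columns of $B$ are the basis vectors
and $M$ is a symmetric unitary with one non-zero entry in each row.

Given a vertex $\infty$ and two pairs $P,Q$ not containing it, the
\textit{bowtie} on $\infty,P,Q$ is the set of ten edges which lie inside
$\{\infty\}\cup P$ or inside $\{\infty\}\cup Q$, the loop at $\infty$
being left out.

\begin{lemma}\label{lemma:bowtie}
Let $a,a+1,a+2,b,b+1$ be five different integers. A bowtie carries a tile
with these exponents, both of whose vertex sets are
$\{\infty\}\cup P\cup Q$.
\end{lemma}

\begin{proof}
Let
\[
R=\frac12\begin{pmatrix}1&z\\z&z^2\end{pmatrix},\qquad
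T^\pm=\frac12\begin{pmatrix}\sqrt3&\pm iz\\ \pm iz&\sqrt3z^2\end{pmatrix},
\]
and let a subscript show the pair on which such a block is placed. Put
\begin{align*}
U_+(z)&=z^a(R_P+T^+_Q)+z^b\,e_\infty\vee u_P(-z),\\
U_-(z)&=z^a(T^-_P-R_Q)+z^b\,e_\infty\vee u_Q(-z).
\end{align*}
For $|z|=1$ the blocks $T^\pm$ are unitary and $R_P=u_P(z)u_P(z)^t$, so
$U_\pm(z)$ are unitary by $(*)$.

Different exponents involve different edges. At each of the exponents $a$
and $a+2$ the two coefficients have coordinates $\frac12(1,\sqrt3)$ and
$\frac12(\sqrt3,-1)$. At $a+1$ they have coordinates $2^{-1/2}(1,i)$ and
$2^{-1/2}(-i,-1)$. The four coefficients at $b$ and $b+1$ are, up to
sign, the basis elements of the four edges at $\infty$. So the ten
coefficients are orthonormal.
\end{proof}

A \textit{chain} of length $l\ge2$ is a sequence of pairs $P_0,\dots,P_l$
which are all different, except that $P_l=P_0$ is allowed when $l\ge3$.
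Its edges are the $4l$ edges which join a vertex of $P_{j-1}$ to a vertex
of $P_j$ for some $j$. Its vertex sets are
\[
V_\epsilon=\{P_0^\epsilon\}\cup P_1\cup\dots\cup P_{l-1}
\cup\{P_l^{-\epsilon}\}.
\]

\begin{lemma}\label{lemma:chains}
With these vertex sets, the following tiles exist.

$(i)$ A chain of length $2$ carries a tile with exponents $a,a+s,b,b+s$,
whenever these are four different integers.

$(ii)$ A chain of length $5$ carries a tile with exponent set
\[
\{0,1,\dots,14\}\setminus\{3,4,9,10,11\}.
\]

$(iii)$ Take two edge-disjoint chains of length $3$, whose vertex sets
are disjoint for each $\epsilon$, and three further vertices. The edges
of the chains, together with the six edges on the three further vertices,
carry a tile with exponent set $\{-6,\dots,6\}\cup\{-8,8\}$. Its vertex
set $V_\epsilon$ consists of those of the two chains and the three
further vertices.
\end{lemma}

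\begin{proof}
Let $w_1,\dots,w_{l-1}$ and $\lambda_0,\dots,\lambda_{l-1}$ be powers of
$z$, multiplied by constants of modulus one which may depend on
$\epsilon$. On a chain of length $l$ put
\begin{align*}
U_\epsilon(z)={}&\lambda_0\,e_{P_0^\epsilon}\vee u_{P_1}(-w_1)
+\sum_{j=1}^{l-2}\lambda_j\,u_{P_j}(w_j)\vee u_{P_{j+1}}(-w_{j+1})\\
&+\lambda_{l-1}\,u_{P_{l-1}}(w_{l-1})\vee e_{P_l^{-\epsilon}} .
\end{align*}
By $(*)$ this is a unitary on $\bC^{V_\epsilon}$ when $|z|=1$.

Call the eight edges which meet $P_0$ or $P_l$ \textit{outer}, and the
others \textit{inner}. Each outer edge occurs in exactly one of $U_+$ and
$U_-$, and the four outer coordinates of $U_\epsilon$ are
\[
\lambda_0,\quad-\lambda_0w_1,\quad\lambda_{l-1},\quad
\lambda_{l-1}w_{l-1}.
\]
Each inner edge occurs in both. The four coordinates between $P_j$ and
$P_{j+1}$ are $2^{-1/2}$ times
\[
\lambda_j,\quad\lambda_jw_j,\quad-\lambda_jw_{j+1},\quad
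-\lambda_jw_jw_{j+1}.
\]
Thus every edge has a single exponent, and coefficients with different
exponents are orthogonal. So we have a tile as soon as each exponent $k$
is of one of two kinds:
\begin{itemize}
\item in each $U_\epsilon$ it occurs on one outer edge and nowhere else;
\item it occurs on exactly two inner edges and nowhere else, and the
ratio of their coordinates changes sign with $\epsilon$.
\end{itemize}
Indeed, in the first case $A_{+,k}$ and $A_{-,k}$ are unit vectors on
different edges. In the second case their coordinates are
$2^{-1/2}\theta(1,\rho)$ and $2^{-1/2}\theta'(1,-\rho)$ with
$|\theta|=|\theta'|=|\rho|=1$. In the lists of inner coordinates below we
omit constant factors which do not depend on $\epsilon$.

$(i)$ Take $w_1=z^s$, $\lambda_0=z^a$, and $\lambda_1=z^b$. There are no
inner edges.

$(ii)$ Take
\[
(w_1,\dots,w_4)=(z^7,z,z^7,\epsilon z^2),\quad
(\lambda_0,\dots,\lambda_4)=(z,z^5,\epsilon z^6,\epsilon z^5,1).
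\]
The outer exponents are $1,8,0,2$. The inner coordinates are
\[
z^5,z^{12},z^6,z^{13};\qquad
\epsilon z^6,\epsilon z^7,\epsilon z^{13},\epsilon z^{14};\qquad
\epsilon z^5,\epsilon z^{12},z^7,z^{14}.
\]
Each of $5,6,7,12,13,14$ occurs once with $\epsilon$ and once without.

$(iii)$ Let $M=I+(\lambda-1)J/3\in M_3(\bC)$, where $|\lambda|=1$ and
$|\lambda-1|=3/2$. This symmetric unitary has off-diagonal entries of
modulus $1/2$, so all six of its coordinates have modulus $2^{-1/2}$. On
the three further vertices we put $\Delta M\Delta$, where
$\Delta=\diag(z^{-2},1,\epsilon z^2)$, and we count their six edges as
inner. Let $\eta=1$ for $\epsilon=1$ and $\eta=i$ for $\epsilon=-1$. On
the two chains take respectively
\begin{align*}
(w_1,w_2)&=(z^3,\epsilon z^3),&
(\lambda_0,\lambda_1,\lambda_2)&=(z^{-8},\epsilon z^{-4},z^{-6}),\\
(w_1,w_2)&=(\eta z^3,\bar\eta z^3),&
(\lambda_0,\lambda_1,\lambda_2)&=(z^3,\epsilon z^{-2},z^5),
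\end{align*}
and add the three polynomials. The outer exponents are $-8,-5,-6,-3$ and
$3,6,5,8$. The inner coordinates are
\begin{gather*}
z^{-4},z^{-2},1,\epsilon,\epsilon z^2,z^4;\\
\epsilon z^{-4},\epsilon z^{-1},z^{-1},z^2;\qquad
\epsilon z^{-2},\epsilon\eta z,\epsilon\bar\eta z,\epsilon z^4 .
\end{gather*}
Each of $0,\pm1,\pm2,\pm4$ occurs twice. Since $\eta/\bar\eta=\epsilon$,
the ratio is $\epsilon$ in every case.
\end{proof}

\subsection{All sizes}

\begin{theorem}\label{thm:basis}
For every $d$, the complex symmetric $d\times d$ matrices have an
orthogonal basis consisting of unitaries.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma:even} and \ref{lemma:small} we may assume that
$d=2q+1$ with $q\ge6$. Divide the vertices into one vertex $\infty$ and
$q$ pairs, and regard the pairs as the vertices of $K_q$.

A cycle in $K_q$ can be oriented and cut into consecutive chains. A pair
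$P$ at which we cut gives $P^\epsilon$ to the chain which starts there,
and $P^{-\epsilon}$ to the chain which ends there. So for each $\epsilon$
the sets $V_\epsilon$ of the chains partition the union of the pairs on
the cycle.

\medskip\noindent\textbf{Case 1.} $q$ is even.

By Proposition \ref{prop:graphs} $(i)$, $K_q$ splits into a perfect
matching and $q/2$ cycles of length $q-2$. Counting degrees shows that
each pair lies on $q/2-1$ cycles, so it is missed by exactly one.

Cut a cycle into $(q-2)/2$ chains of length $2$, and add the bowtie on
$\infty$ and the two pairs which the cycle misses. Give the bowtie the
exponents $0,\dots,4$. Divide $5,\dots,d-1$ into runs of four consecutive
integers, one for each chain. By Lemmas \ref{lemma:bowtie},
\ref{lemma:chains} $(i)$, and \ref{lemma:gluing}, the span of these edges
has a unitary basis.

Doing this for all the cycles uses every edge exactly once, except for
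the loop at $\infty$ and the edges which join matched pairs. Let the
matching be $\{P_r,Q_r\}$, $1\le r\le q/2$. By $(*)$, the matrix
\[
e_\infty e_\infty^t+\sum_{r=1}^{q/2}
\Big(z^{4r-3}e_{P_r^+}\vee u_{Q_r}(z)
+z^{4r-1}e_{P_r^-}\vee u_{Q_r}(-z)\Big)
\]
is unitary for $|z|=1$. Its coordinates on the $d$ remaining edges are,
up to sign, $1,z,\dots,z^{d-1}$. So its values at the $d^{th}$ roots of
unity complete the basis.

\medskip\noindent\textbf{Case 2.} $q$ is odd, so that $q\ge7$.

By Proposition \ref{prop:graphs} $(i)$, $K_q$ splits into $(q-1)/2$
cycles of length $q-2$ and one cycle of length $q-1$. Each pair lies on
$(q-1)/2$ cycles, so again it is missed by exactly one.

Cut a cycle of length $q-2$ into one chain of length $5$ and $(q-7)/2$
chains of length $2$, and add the bowtie on $\infty$ and the two missed
pairs. Use Lemma \ref{lemma:chains} $(ii)$ for the long chain, and Lemma
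\ref{lemma:bowtie} with $a=9$ and $b=3$ for the bowtie. Together they
have the exponents $0,\dots,14$. Divide $15,\dots,d-1$ into runs of four
for the short chains. Then Lemma \ref{lemma:gluing} applies.

The cycle of length $q-1$ misses one pair $P$. Cut it into two chains of
length $3$ and $(q-7)/2$ chains of length $2$. Apply Lemma
\ref{lemma:chains} $(iii)$ to the first two chains and the three vertices
$\{\infty\}\cup P$. If $q=7$, the exponents $\{-6,\dots,6\}\cup\{-8,8\}$
are a complete system of residues modulo $15$. If $q\ge9$, divide the
$q-7$ numbers $7,9,10,\dots,q$ into sets $\{x,y\}$, one for each short
chain. Give that chain the exponents $x,y,-y,-x$, by taking $a=x$,
$b=-y$, and $s=y-x$ in Lemma \ref{lemma:chains} $(i)$. The exponents are
now $-q,\dots,q$, each used once. In both cases Lemma \ref{lemma:gluing}
applies.

Every edge, including the loop at $\infty$, has been used exactly once.
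\end{proof}

\begin{remark}
The symmetric Werner-Holevo channel $A\mapsto(\Tr(A)I+A^t)/(d+1)$ is
$\frac2{d+1}\Psi_\cS$. By Theorem \ref{thm:basis} it is the average of
$d(d+1)/2$ unitary conjugations. Hence its mixed-unitary rank equals its
Choi rank in every dimension, which is the form in which the conjecture
is stated in \cite{g}.
\end{remark}

\section{The number of free parts}

For odd $d$ the antisymmetric matrices behave quite differently from the
symmetric ones.

\begin{lemma}\label{lemma:pencil}
If $d$ is odd, every non-zero balanced subspace of $\Lambda$ has
dimension at least $3$.
\end{lemma}

\begin{proof}
Otherwise there are $B_1,B_2\in\Lambda$, with $B_2$ possibly zero, such
that $B_1B_1^*+B_2B_2^*=I$. For antisymmetric $B$ the complex conjugate
of $BB^*$ is $B^*B$, so also $B_1^*B_1+B_2^*B_2=I$.

Since $d$ is odd, $\det(B_1-zB_2)$ vanishes identically. So there is a
polynomial $v(z)=v_0+v_1z+\dots+v_kz^k$ with coefficients in $\bC^d$ such
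that $v_0\ne0$ and $(B_1-zB_2)v(z)=0$. Putting $v_{k+1}=0$ we have
$B_1v_0=0$ and $B_2v_j=B_1v_{j+1}$. Let $V$ be the span of the $v_j$ and
let $V'=B_1V$. Then $B_2V\subseteq V'$ and $\dim V'<\dim V$. But if $p$
and $p'$ are the projections onto $V$ and $V'$, then
\[
\dim V=\sum_a\|B_ap\|_2^2=\sum_a\|p'B_ap\|_2^2
\le\sum_a\|p'B_a\|_2^2=\dim V',
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:triples}
$(i)$ If $d\equiv3\pmod6$, then $\Lambda$ is the orthogonal sum of
$d(d-1)/6$ balanced subspaces of dimension $3$.

$(ii)$ For $0<\delta<1$ and all sufficiently large $d$, $\Lambda$
contains $d\lfloor(1-\delta)(d-1)/6\rfloor$ mutually orthogonal balanced
subspaces of dimension $3$.
\end{lemma}

\begin{proof}
$(i)$ Take one of the $(d-1)/2$ graphs of Proposition \ref{prop:graphs}
$(ii)$. Let $A_{r,1},A_{r,2},A_{r,3}$ be the matrices $e_{ij}-e_{ji}$,
$i<j$, of the three edges of its $r^{th}$ triangle. For $\zeta^{d/3}=1$
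and $a=1,2,3$ put $B_a(\zeta)=\sum_r\zeta^rA_{r,a}$. These $d$ matrices
are orthogonal and have equal norms, and
$\sum_aB_a(\zeta)B_a(\zeta)^*=2I$. So each $\zeta$ gives a balanced
subspace of dimension $3$. Subspaces which come from different graphs are
orthogonal.

$(ii)$ Every $d\ge56$ is a sum of eights and nines. So there is a
$6$-regular graph $G$ on $d$ vertices whose components are complete
multipartite graphs $K_{2,2,2,2}$ and $K_{3,3,3}$. The edges of
$K_{3,3,3}$ fall into three copies of $K_{3,3}$. The edges of
$K_{2,2,2,2}$ fall into three graphs, each consisting of two disjoint
copies of $K_{2,2}$. Hence $G$ splits into three graphs $G_1,G_2,G_3$,
each with $d$ edges and each a vertex-disjoint union of graphs $K_{r,r}$
and isolated vertices.

On each $K_{r,r}$ in $G_a$ place the block
\[
\begin{pmatrix}0&N\\-N^t&0\end{pmatrix},\qquad
N=\big(z^{b+j+rk}\exp(2\pi ijk/r)\big)_{j,k=0}^{r-1}.
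\]
Choose the shifts $b$ so that the $d$ edges of $G_a$ receive the
exponents $0,\dots,d-1$, and call the resulting matrix $B_a(z)$. For
$|z|=1$ the matrix $r^{-1/2}N$ is unitary, so $B_a(z)B_a(z)^*$ is the
diagonal matrix of the degrees of $G_a$. Thus
$\sum_aB_a(z)B_a(z)^*=6I$. The $3d$ matrices $B_a(\zeta)$ with
$\zeta^d=1$ are orthogonal and have equal norms. So $G$ supports $d$
mutually orthogonal balanced subspaces of dimension $3$. Finally, $G$ has
$3d$ edges, so by Proposition \ref{prop:graphs} $(iii)$ there are
$\lfloor(1-\delta)(d-1)/6\rfloor$ edge-disjoint copies of $G$ in $K_d$.
\end{proof}

\begin{theorem}\label{thm:number}
For $d$ even, $\nu(d)=d^2$. There are unitaries $U_1,\dots,U_{d^2}$ in
$M_d$ and signs $\epsilon_s$, with $U_s^t=\epsilon_sU_s$, such that
\[
X^t=\frac1d\sum_{s=1}^{d^2}\epsilon_s\,U_sXU_s^* ,
\]
and the summands are free whenever $X$ is free from $M_d$.

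For $d$ odd,
\[
\frac{d(d+1)}2+1\le\nu(d)\le\Big\lfloor\frac{d(2d+1)}3\Big\rfloor .
\]
The upper bound is attained when $3\mid d$, and $\nu(d)/d^2\to2/3$ as
$d\to\infty$ through the odd integers. Moreover there is a free
decomposition with $\nu(d)$ parts, $d(d+1)/2$ of which are unitary
conjugates of $X/d$.
\end{theorem}

\begin{proof}
Let $\alpha(d)$ be the largest number of non-zero summands in an
orthogonal decomposition of $\Lambda$ into balanced subspaces. In Theorem
\ref{thm:scalar} $(iii)$ every part has $L_s^+\ne0$ or $L_s^-\ne0$, so
$\nu(d)\le\dim\cS+\alpha(d)$. Conversely, take the maps
$A\mapsto d^{-1}UAU^*$ with $U$ in the basis of Theorem \ref{thm:basis},
and the maps $-\Psi_L$ with $L$ in a largest decomposition of $\Lambda$.
By Theorem \ref{thm:scalar} they form a free decomposition. Hence
\[
\nu(d)=\frac{d(d+1)}2+\alpha(d).
\]

For even $d$, Lemma \ref{lemma:even} gives $\alpha(d)=d(d-1)/2$ and the
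formula for $X^t$. For odd $d$, Lemma \ref{lemma:pencil} gives
$1\le\alpha(d)\le\lfloor d(d-1)/6\rfloor$, and by Lemma
\ref{lemma:triples} $(i)$ the upper bound is attained when $3\mid d$. The
orthogonal complement in $\Lambda$ of the subspaces in Lemma
\ref{lemma:triples} $(ii)$ is balanced, so they extend to a decomposition
of $\Lambda$. Since $\delta$ is arbitrary, $\alpha(d)/d^2\to1/6$ through
the odd integers.
\end{proof}

\begin{remark}
The upper bound is also attained for $d=5$ and $d=7$, so the first case
we leave open is $d=11$.

For $d=5$, let the alternating group $A_5$ act on $\bC^5$ by its
irreducible representation, realized by real orthogonal matrices. Under
conjugation $\Lambda$ splits into invariant subspaces of dimensions $3$,
$3$, and $4$. These are balanced by Schur's lemma.

For $d=7$, take the points of the Fano plane as vertices. A point $a$
determines the three disjoint edges $\ell\setminus\{a\}$, where $\ell$ is
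a line through $a$. The unitary $I+(\lambda-1)J/3$ with $|\lambda|=1$ and
$|\lambda-1|^2=18/7$ gives an orthonormal basis $(B_{a,\ell})_{\ell\ni a}$
of the antisymmetric matrices on these edges. Here $B_{a,\ell}$ has
squared norm $3/7$ on $\ell\setminus\{a\}$ and $2/7$ on each of the other
two edges. Then $\sum_{a\in\ell}B_{a,\ell}B_{a,\ell}^*=\frac37I$ for each
of the seven lines $\ell$.
\end{remark}

\section{The Wishart case}

We finish with the random matrices which motivated \cite{am}. Let $G$ be
a $dN\times p$ matrix of independent standard complex Gaussian entries,
and let $W=(dN)^{-1}GG^*\in M_d\otimes M_N(\bC)$. Write $W^\Gamma$ for
the partial transpose on the first factor. Fix $d$ and let $N\to\infty$
with $p/(dN)\to c>0$. Then $W$ is asymptotically free from
$M_d\otimes I_N$ and has limit law $\mrp_c$, see \cite[\S1]{am}. Every
linear map on $M_d$ is a linear combination of the maps
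$A\mapsto e_{ij}Ae_{kl}$. So the matrices $(\Phi_s\otimes\mathrm{id})(W)$
converge in joint distribution to the $\Phi_s(w_c)$.

By (\ref{eq:parts}), if $L$ is a balanced subspace of $\cS$ or of
$\Lambda$ of dimension $r\ge1$, then $d\,\Psi_L(w_c)$ has law
$\mrp_{rc}$. Taking $L=\cS$ and $L=\Lambda$ exhibits the two free
Marchenko-Pastur operators whose difference was found in \cite{bn}. The
decompositions of Theorem \ref{thm:number} give the following.

\begin{theorem}
If $d$ is even, then $dW^\Gamma$ is a sum, with signs, of $d^2$
asymptotically free Wishart matrices
$(U_s\otimes I_N)W(U_s\otimes I_N)^*$, each distributed as $W$.

If $d$ is odd, then $dW^\Gamma$ is the sum of $d(d+1)/2$ such matrices
minus a positive semidefinite matrix with limit law $\mrp_{cd(d-1)/2}$,
and all of these are asymptotically free. When $3\mid d$ the last matrix
splits further into $d(d-1)/6$ positive semidefinite matrices with limit
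law $\mrp_{3c}$, and the whole family is asymptotically free.

No decomposition of the transpose with more than $\nu(d)$ parts gives
asymptotically free matrices for four different values of $c$.
\end{theorem}

\end{document}
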